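# Mild solutions of infinite-dimensional HJB equations with Lipschitz data: a short proof without smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masiero's theorem states that a semilinear Hamilton–Jacobi–Bellman equation with Lipschitz data on a Hilbert space has a unique mild solution, given by a backward stochastic differential equation (BSDE). It assumes a directional smoothing property of the Ornstein–Uhlenbeck semigroup. We prove the theorem directly from the basic $L^2$ estimate for BSDEs and the Cameron–Martin formula for a constant drift. We neither regularize the data nor differentiate the BSDE, and the smoothing hypothesis turns out to be unnecessary. The same proof works in Banach spaces.

## 1. The theorem

Let $H,\Xi$ be real separable Hilbert spaces, and identify $\Xi^*$ with $\Xi$. Let $W$ be a cylindrical Wiener process on $\Xi$, with augmented filtration $(\mathcal F_t)$. We assume:

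- $A$ generates a $C_0$-semigroup on $H$, $B\in L(\Xi,H)$, and $Q_t=\int_0^te^{rA}BB^*e^{rA^*}dr$ has finite trace for $t\le T$.
- $\phi:H\to\mathbb R$ is bounded and Lipschitz, and $\psi:\Xi\to\mathbb R$ is Lipschitz.
- $l:[0,T]\times H\to\mathbb R$ is bounded, Borel, and Lipschitz in $x$ uniformly in $t$.

The Ornstein–Uhlenbeck process
$$X^{t,x}_s=e^{(s-t)A}x+\int_t^se^{(s-r)A}B\,dW_r$$
is Markov and mean-square continuous. We take a predictable version. The equation to be solved is
$$-\partial_tu=\tfrac12\operatorname{Tr}(BB^*\nabla^2u)+\langle Ax,\nabla u\rangle+\psi(\nabla^Bu)+l,\qquad u(T,\cdot)=\phi. \tag{1}$$

**Definition.** A bounded continuous function $u:[0,T]\times H\to\mathbb R$ is a *mild solution* of (1) if the following hold.

(a) For $t<T$ and $x\in H$ there is $\nabla^Bu(t,x)\in\Xi$ such that
$$\tfrac{d}{d\varepsilon}\big|_{\varepsilon=0}\,u(t,x+\varepsilon Bh)=\langle\nabla^Bu(t,x),h\rangle\qquad(h\in\Xi).$$
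Each function $\langle\nabla^Bu,h\rangle$ is continuous on $[0,T)\times H$, and $\nabla^Bu$ is bounded on $[0,S]\times H$ for every $S<T$.

(b) With $f=\psi(\nabla^Bu)+l$, for all $(t,x)$,
$$u(t,x)=\mathbb E\,\phi(X_T^{t,x})+\mathbb E\int_t^Tf(r,X_r^{t,x})\,dr. \tag{2}$$
The last term is a Lebesgue integral with respect to $dr\otimes\mathbb P$.

Let $(Y^{t,x},Z^{t,x})$ be the square-integrable solution of
$$Y_s=\phi(X_T^{t,x})+\int_s^T\big(\psi(Z_r)+l(r,X_r^{t,x})\big)dr-\int_s^T\langle Z_r,dW_r\rangle,\qquad t\le s\le T. \tag{3}$$
Put $v(t,x)=Y_t^{t,x}$. This is deterministic, since (3) can be solved in the filtration generated by the increments of $W$ after time $t$.

**Theorem 1.** *The function $v$ is the unique mild solution of (1). It is Lipschitz in $x$, $\nabla^Bv$ is bounded, and $Z_s^{t,x}=\nabla^Bv(s,X_s^{t,x})$ holds $ds\otimes\mathbb P$-almost everywhere.*

### Previous results

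Masiero [1, Theorem 4.5, Remark 4.4, Corollary 4.6] gives these conclusions under the additional standing hypothesis
$$\operatorname{Im}e^{tA}B\subset\operatorname{Im}Q_t^{1/2},\qquad\|Q_t^{-1/2}e^{tA}B\|\le c(t)\quad(0<t\le T), \tag{S}$$
where $c$ is positive, nonincreasing and not integrable at $0$. Her mild solutions are required to satisfy $|\nabla^Bu(t,x)|\le Cc(T-t)$. This holds when $\nabla^Bu$ is bounded, and it implies the bound in (a). So Theorem 1 contains both her existence statement and her uniqueness statement.

With an integrable smoothing rate, (1) can be solved by contraction (Gozzi [2], Masiero [3]; see [4, 5] for recent developments). Without smoothing, Fuhrman and Tessitore solved it for differentiable data [6]. For Lipschitz data they obtained a weaker solution, in which $\nabla^B$ is only a generalized gradient [7]. That notion remains in use [8]. In finite dimensions, differentiability for nonsmooth data was proved by Ma and Zhang [9] for nondegenerate noise. Zhang [10] treated degenerate one-dimensional equations with generator affine in $z$.

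To my knowledge, the proof in [1] is the only previous proof of Masiero's theorem. It regularizes $\phi,l,\psi$ by inf-sup convolution and applies the differentiability theory of [6], which uses Malliavin calculus. It then differentiates the approximating BSDEs and uses (S) to show that their gradients converge, first for differentiable $\psi$ and then in general.

### What is new

Steps 1–3 below replace that whole argument. They use neither the approximation scheme, nor the theory for differentiable data, nor (S). Step 4 proves uniqueness, for which the arXiv text of [1] gives no separate argument. Section 4 treats Banach spaces without the Schauder basis assumed in [1].

The idea is as follows. Moving the starting point by $Bh$ moves $X_{t+\delta}$ by $e^{\delta A}Bh$. Adding the drift $h/\delta$ to the noise moves it by
$$b_\delta=\frac1\delta\int_0^\delta e^{rA}Bh\,dr .$$
Both vectors tend to $Bh$ as $\delta\downarrow0$. Hypothesis (S) provides a change of the noise that matches the first displacement exactly. For Lipschitz functions, this approximate match is enough.

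Several ingredients have earlier sources. Cutting the time integral at $t+\delta$ and controlling the first piece in $L^2$ appears in [1]. The weight in Step 2 is of Bismut type, as in [9]. Recovering $Z$ from a covariation with the noise follows [6, 7]. Step 4 uses Lie–Trotter splitting to obtain a crude substitute for the kind of Dynkin formula proved in [11].

## 2. Two classical tools

Throughout, $C$ denotes constants depending only on the data, and $M=\sup_{r\le T}\|e^{rA}\|$.

**Lipschitz BSDEs** (Pardoux–Peng [12]; see [6] for cylindrical noise). Let $t\le S\le T$, let $\xi\in L^2(\mathcal F_S)$, and let $g$ be bounded and predictable. The equation
$$Y_s=\xi+\int_s^S(\psi(Z_r)+g_r)\,dr-\int_s^S\langle Z_r,dW_r\rangle \tag{4}$$
has a unique square-integrable adapted solution on $[t,S]$. The solutions for two sets of data satisfy
$$\mathbb E|Y_t-Y_t'|^2+\mathbb E\int_t^S|Z_r-Z_r'|^2dr\le C\,\mathbb E\Big|\xi-\xi'+\int_t^S(g_r-g_r')\,dr\Big|^2. \tag{5}$$
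This is Itô's formula applied to $e^{\beta s}\big|Y_s-Y_s'+\int_t^s(g_r-g_r')dr\big|^2$ with $\beta=2\operatorname{Lip}(\psi)^2$.

**The Cameron–Martin formula** (see [13]). For $a\in\Xi$, the density $\exp(\langle a,W_{t+\delta}-W_t\rangle-\delta|a|^2/2)$ gives $W$ the drift $a$ on $[t,t+\delta]$. Hence, for bounded Borel $g$,
$$\mathbb E\,g\Big(X^{t,x}_{t+\delta}+\int_0^\delta e^{rA}Ba\,dr\Big)=\mathbb E\Big[g(X^{t,x}_{t+\delta})\,e^{\langle a,W_{t+\delta}-W_t\rangle-\delta|a|^2/2}\Big]. \tag{6}$$

## 3. Proof of Theorem 1

### Step 1. Lipschitz estimates

Put $F^{t,x}_r=\psi(Z_r^{t,x})+l(r,X_r^{t,x})$, and let $\|\cdot\|$ be the norm of $L^2(\Omega\times[t,T])$. First use (5) to compare (3) with the data $(0,-\psi(0))$, whose solution is zero. Then use it to compare two starting points, noting that $X_r^{t,x}-X_r^{t,y}=e^{(r-t)A}(x-y)$. This gives
$$|v(t,x)|+\|F^{t,x}\|\le C,\qquad|v(t,x)-v(t,y)|+\|F^{t,x}-F^{t,y}\|\le C|x-y|. \tag{7}$$

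We have the usual identity $Y_s^{t,x}=v(s,X_s^{t,x})$. Indeed, by uniqueness for (4), $Y_s^{s,\zeta}=v(s,\zeta)$ for every finitely valued $\mathcal F_s$-measurable starting point $\zeta$. By (5) this extends to $\zeta\in L^2(\mathcal F_s;H)$, and we take $\zeta=X_s^{t,x}$.

Taking expectations in (3) therefore gives
$$R_\delta(t,x):=v(t,x)-\mathbb E\,v(t+\delta,X^{t,x}_{t+\delta})=\mathbb E\int_t^{t+\delta}F_r^{t,x}\,dr .$$
By (7) and Cauchy–Schwarz,
$$|R_\delta(t,x)|\le C\sqrt\delta,\qquad|R_\delta(t,x)-R_\delta(t,y)|\le C\sqrt\delta\,|x-y|. \tag{8}$$
In particular $|v(t+\delta,x)-v(t,x)|\le C\sqrt\delta+C\,\mathbb E|X_\delta^{0,x}-x|$. So $v$ is bounded and jointly continuous.

### Step 2. Differentiability

Fix $h\in\Xi$, $x\in H$ and $0\le t<t+\delta\le T$. Write $X=X^{t,x}$ and set
$$G(\varepsilon)=\mathbb E\,v(t+\delta,X_{t+\delta}+\varepsilon b_\delta).$$
By the definition of $R_\delta$,
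$$v(t,x+\varepsilon Bh)=\mathbb E\,v(t+\delta,X_{t+\delta}+\varepsilon e^{\delta A}Bh)+R_\delta(t,x+\varepsilon Bh).$$
So (7) and (8) give, for every $\varepsilon\ne0$,
$$\left|\frac{v(t,x+\varepsilon Bh)-v(t,x)}{\varepsilon}-\frac{G(\varepsilon)-G(0)}{\varepsilon}\right|\le\omega(\delta), \tag{9}$$
where $\omega(\delta)=C\big(|e^{\delta A}Bh-b_\delta|+\sqrt\delta\,|Bh|\big)$. This bound is independent of $t,x,\varepsilon$ and tends to $0$ with $\delta$.

By (6) with $a=\varepsilon h/\delta$, the function $G$ is differentiable. Using time homogeneity,
$$G'(0)=D_\delta(t,x,h):=\frac1\delta\,\mathbb E\big[v(t+\delta,X_\delta^{0,x})\,\langle h,W_\delta\rangle\big].$$
This expression is linear in $h$ and continuous in $(t,x)$.

Let $\varepsilon\to0$ in (9). The upper and lower limits of the first quotient both lie within $\omega(\delta)$ of $D_\delta(t,x,h)$. Since $\delta$ is arbitrary, they have a common value $\partial_hv(t,x)$, and
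$$|\partial_hv(t,x)-D_\delta(t,x,h)|\le\omega(\delta).$$
Thus $\partial_hv$ is linear in $h$. It is continuous on each $[0,S]\times H$ with $S<T$, being a uniform limit of continuous functions. Finally $|\partial_hv|\le C|Bh|$ by (7). So $\nabla^Bv$ exists and is bounded, and (a) holds.

### Step 3. Identification of $Z$, and existence

For a bounded Borel function $u$, define
$$\Delta_\delta^hu(t,x)=\frac1\delta\,\mathbb E\big[u(t+\delta,X^{t,x}_{t+\delta}+\delta b_\delta)-u(t+\delta,X^{t,x}_{t+\delta})\big].$$

**Lemma.** *Let $X=X^{t,x}$. Suppose that predictable $F,Z$, square integrable on $\Omega\times[t,S]$, satisfy*
$$u(s,X_s)=u(t,x)-\int_t^sF_r\,dr+\int_t^s\langle Z_r,dW_r\rangle\quad\text{a.s., for each }s\in[t,S]. \tag{10}$$
*Then for each $h$ and almost every $s$, $\Delta_\delta^hu(s,X_s)\to\langle Z_s,h\rangle$ in $L^1(\Omega)$ as $\delta\downarrow0$.*

*Proof.* Let $\rho_r=\exp(\langle h,W_r-W_s\rangle-(r-s)|h|^2/2)$, so that $d\rho_r=\rho_r\langle h,dW_r\rangle$. Use (6) with independence of increments, and then Itô's product rule:
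$$\begin{aligned}\Delta_\delta^hu(s,X_s)&=\frac1\delta\,\mathbb E\big[(\rho_{s+\delta}-1)\,u(s+\delta,X_{s+\delta})\,\big|\,\mathcal F_s\big]\\&=\mathbb E\Big[\frac1\delta\int_s^{s+\delta}\langle Z_r,h\rangle\,dr+\frac1\delta\int_s^{s+\delta}(\rho_r-1)\big(\langle Z_r,h\rangle-F_r\big)dr\,\Big|\,\mathcal F_s\Big].\end{aligned}$$
For almost every $s$, the first average tends to $\langle Z_s,h\rangle$ in $L^1(\Omega)$, by Lebesgue's differentiation theorem for Bochner integrals. Since $\mathbb E(\rho_r-1)^2\le C_h\delta$, Cauchy–Schwarz bounds the $L^1$ norm of the second average by
$$\Big(C_h\,\mathbb E\int_s^{s+\delta}|\langle Z_r,h\rangle-F_r|^2dr\Big)^{1/2},$$
which tends to $0$. ∎

Taking $\varepsilon=\delta$ in (9) shows that $\Delta_\delta^hv\to\langle\nabla^Bv,h\rangle$ pointwise. By Step 1, $v$ satisfies (10) with $F^{t,x}$ and $Z^{t,x}$. The Lemma, applied to a countable dense set of $h$, gives
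$$Z_s^{t,x}=\nabla^Bv(s,X_s^{t,x})\qquad ds\otimes\mathbb P\text{-a.e.}$$
Taking expectations in (3) at $s=t$ now gives (2). So $v$ is a mild solution.

### Step 4. Uniqueness

Let $u$ be any mild solution and let $f=\psi(\nabla^Bu)+l$. Fix $S<T$ and put $K=\sup_{[0,S]\times H}|f|<\infty$. Let $t<S$, $x\in H$ and $X=X^{t,x}$.

By (2) and the Markov property, $u(s,X_s)+\int_t^sf(r,X_r)\,dr$ is a martingale, and it is bounded on $[t,S]$. The martingale representation theorem gives (10) with $F_r=f(r,X_r)$ and some square-integrable $Z$. In particular, for all such $t$ and $x$,
$$|\mathbb E\,u(s,X_s^{t,x})-u(t,x)|\le K(s-t),\qquad t\le s\le S. \tag{11}$$

To identify $Z$, we prove that for all $t<S$, $x\in H$ and $h\in\Xi$,
$$\limsup_{\delta\downarrow0}\big|\Delta_\delta^hu(t,x)-\langle\nabla^Bu(t,x),h\rangle\big|\le2K. \tag{12}$$
This will suffice because the right side does not depend on $h$.

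Put $p=\langle\nabla^Bu,h\rangle$ and, for $\delta\le S-t$,
$$\eta(\delta)=\sup\big\{\mathbb E|p(s,X_s+y)-p(t,x)|:\ t\le s\le t+\delta,\ |y|\le M\delta|Bh|\big\}.$$
Then $\eta(\delta)\to0$, because $p$ is bounded and continuous on $[0,S]\times H$ and $X_s\to x$ in probability as $s\downarrow t$.

We approximate the drift $Bh$ by $n$ small jumps. Let $\tau=\delta/n$ and $t_j=t+j\tau$, and set
$$\xi_j=X_{t_j}+\tau\sum_{i=1}^je^{i\tau A}Bh,\qquad0\le j\le n.$$
The Ornstein–Uhlenbeck process started from $\xi_j+\tau Bh$ at time $t_j$ is at $\xi_{j+1}$ at time $t_{j+1}$. So (11) gives
$$\big|\mathbb E\,u(t_{j+1},\xi_{j+1})-\mathbb E\,u(t_j,\xi_j+\tau Bh)\big|\le K\tau .$$
Integrating $p$ along the jump gives
$$\big|\mathbb E\,u(t_j,\xi_j+\tau Bh)-\mathbb E\,u(t_j,\xi_j)-\tau p(t,x)\big|\le\eta(\delta)\tau .$$
Sum both inequalities over $j<n$ and let $n\to\infty$. Since $\xi_n\to X_{t+\delta}+\delta b_\delta$, we obtain
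$$\big|\mathbb E\,u(t+\delta,X_{t+\delta}+\delta b_\delta)-u(t,x)-\delta p(t,x)\big|\le(K+\eta(\delta))\,\delta .$$
Together with (11) for $s=t+\delta$, this proves (12).

By (12) and the Lemma, almost everywhere on $\Omega\times[t,S]$ we have
$$|\langle Z_s-\nabla^Bu(s,X_s),h\rangle|\le2K$$
for all $h$ in a countable dense subset of $\Xi$, and hence for all $h\in\Xi$. Scaling $h$ forces $Z_s=\nabla^Bu(s,X_s)$.

Thus (10) says that $(u(s,X_s),Z_s)$ solves (4) with $\xi=u(S,X_S)$ and $g_r=l(r,X_r)$. The same holds for $v$ with $Z^{t,x}$. By (5),
$$|u(t,x)-v(t,x)|^2\le C\,\mathbb E|u(S,X_S)-v(S,X_S)|^2 ,$$
with $C$ independent of $S$. The right side tends to $0$ as $S\uparrow T$, since $u$ and $v$ are bounded, continuous and equal to $\phi$ at time $T$. Hence $u=v$, and Theorem 1 is proved. ∎

## 4. The Banach-space version

As in [1, Section 5], let $E$ be a separable Banach space embedded continuously and densely in $H$. Assume:

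- $e^{tA}$ restricts to a $C_0$-semigroup on $E$;
- $W_A:=X^{0,0}$ has a version with continuous paths in $E$;
- $B\Xi_0\subset E$ for some dense subspace $\Xi_0\subset\Xi$.

Replace $H$ by $E$ in the assumptions on $\phi$ and $l$, and in the definitions of $M$ and of a mild solution. Directional derivatives are now taken only for $h\in\Xi_0$, but $\nabla^Bu(t,x)$ must still belong to $\Xi$. Consider the condition
$$\int_0^T|e^{rA}Bh|_E\,dr\le\kappa|h|\qquad(h\in\Xi_0). \tag{I}$$

**Theorem 2.** *Assume (I), or assume (S) and $l=0$. Then $v$ is the unique mild solution on $E$, and $Z_s^{t,x}=\nabla^Bv(s,X_s^{t,x})$ almost everywhere. In either case, if (S) holds then $|\nabla^Bv(t,x)|\le Cc(T-t)$.*

Condition (I) holds if $B\in L(\Xi,E)$. It also follows from [1, Hypothesis 5.4], namely $\|e^{rA}B\|_{L(\Xi,E)}\le Cr^{-\alpha}$ with $\alpha<1/2$. That hypothesis is used in [1] for the control problem and the heat equation, but is not listed in its Banach-space Theorem 5.5.

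The Appendix shows that (I) is necessary for solvability with all data, and that it does not follow from (S). So Theorem 2 gives [1, Theorem 5.5] for every pair $(A,B)$ for which that statement is true.

*Proof.* By Fernique's theorem, $\sigma^2:=\mathbb E\sup_{r\le T}|W_A(r)|_E^2<\infty$. Hence $X^{t,x}$ is mean-square continuous in $E$. Steps 1–4 never use the inner product of $H$, and they apply unchanged with $h\in\Xi_0$. The one exception is the bound on $\partial_hv$ in terms of $|h|$ at the end of Step 2.

For that bound, put $\tau=T-t$. Estimate (5) gives
$$|\partial_hv(t,x)|\le C|e^{\tau A}Bh|_E+C\operatorname{Lip}(l)\int_0^\tau|e^{rA}Bh|_E\,dr .$$
Under (I), the integral is at most $\kappa|h|$. Also $\tau|e^{\tau A}Bh|_E\le M\kappa|h|$, by the semigroup property.

Under (S), we use the standard description of $\operatorname{Im}Q_\tau^{1/2}$ [13, Appendix B]. It consists of the vectors $k=\int_0^\tau e^{(\tau-r)A}Ba(r)\,dr$ with $a\in L^2(0,\tau;\Xi)$, and the least norm of such an $a$ is $|Q_\tau^{-1/2}k|$. Since $k=\mathbb E\big[W_A(\tau)\int_0^\tau\langle a,dW\rangle\big]$, we get $|e^{\tau A}Bh|_E\le\sigma c(\tau)|h|$.

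In each case $h\mapsto\partial_hv(t,x)$ extends to $\Xi$ with the required bounds. Continuity in $(t,x)$ passes from $h\in\Xi_0$ to $h\in\Xi$ by density. ∎

## Appendix. Condition (I) cannot be dropped

Nothing here is used in the proofs of Theorems 1 and 2.

**Necessity.** Suppose a mild solution on $E$ exists for $\psi=0$, $\phi=0$ and every admissible $l$. It must be $v_l(t,x)=\mathbb E\int_t^Tl(r,X_r^{t,x})\,dr$.

For $h\in\Xi_0$, the map $\Lambda_hl=\partial_hv_l(0,0)$ is a bounded linear functional on the Banach space of admissible $l$, with norm $\|l\|=\max(\sup|l|,\operatorname{Lip}l)$. Since $\nabla^Bv_l(0,0)\in\Xi$ for each $l$, the uniform boundedness principle gives $|\Lambda_hl|\le C|h|\,\|l\|$.

Fix $h$ and $\varepsilon>0$. By Hahn–Banach and continuity of the orbit, there is a step function $\zeta_r$ in the unit ball of $E^*$ with $\zeta_r(e^{rA}Bh)\ge(|e^{rA}Bh|_E-\varepsilon)^+$. For $l(r,x)=\sin\zeta_r(x)$ we get
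$$C|h|\ge\int_0^T\zeta_r(e^{rA}Bh)\,\mathbb E\cos\zeta_r(W_A(r))\,dr\ge e^{-\sigma^2/2}\int_0^T(|e^{rA}Bh|_E-\varepsilon)^+dr .$$
Letting $\varepsilon\to0$ gives (I).

**An example with (S) but without (I).** Let $\mathbb T=\mathbb R/\mathbb Z$. Take $H=\ell^2(L^2(\mathbb T))$ and $E=\ell^2(C(\mathbb T))$, which has a Schauder basis. Take $\Xi=\ell^2$ with basis $(e_n)_{n\ge1}$, and let $\Xi_0$ be the span of the $e_n$. Write $N=2^n$ and $D_n(\theta)=\sum_{|k|\le N}e^{2\pi ik\theta}$, so that $D_n*D_n=D_n$ and $\|D_n\|_\infty=\|D_n\|_2^2=2N+1$. Define
$$(e^{tA}x)_n(\theta)=e^{-n^2t}x_n(\theta+n^2t),\qquad(Bh)_n=h_nN^{-7/8}D_n .$$
The semigroup is strongly continuous and contractive on $E$ and $H$. The operator $B$ is Hilbert–Schmidt into $H$, and $B\Xi_0\subset E$. Condition (I) fails, because
$$\int_0^T|e^{rA}Be_n|_E\,dr=N^{-7/8}(2N+1)\,\frac{1-e^{-n^2T}}{n^2}\longrightarrow\infty .$$

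*The process $W_A$ is continuous in $E$.* Put $V_r(\theta)=\int_0^rD_n(\theta-n^2q)\,\langle e_n,dW_q\rangle$. For $r\le T$ this is a Gaussian martingale with variance at most $(T+1)(2N+1)$. The $n$th component of $W_A(t)$ is a translate of $N^{-7/8}\int_0^te^{-n^2(t-r)}dV_r$. By integration by parts, its sup norm is at most $2N^{-7/8}\sup_r\|V_r\|_\infty$.

Since $V_r^2$ is a trigonometric polynomial of degree at most $2N$, we have $\|V_r\|_\infty^4\le(4N+1)\|V_r\|_4^4$. Doob's inequality then gives $\mathbb E\sup_r\|V_r\|_\infty\le CN^{3/4}$. As $\sum_nN^{-1/8}<\infty$, the series of components converges almost surely in $C([0,T];E)$.

*Condition (S) holds.* Fix $t>0$. It suffices to find scalar functions $a_n$, bounded in $L^2(0,t)$, with $\int_0^ta_n(r)e^{rA}Be_n\,dr=e^{tA}Be_n$. For each $n$ some $a_n$ exists, because these integrals form a finite-dimensional space and approximate $e^{tA}Be_n$. When $n^2t\ge1$, the identity $D_n*D_n=D_n$ lets us take
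$$a_n(r)=n^2e^{-n^2(t-r)}D_n\big(n^2(t-r)\big)\mathbf 1_{[0,n^{-2}]}(r).$$
Then $\|a_n\|_2^2\le n^2e^{2-2n^2t}(2N+1)$, which is bounded in $n$. So $\|Q_t^{-1/2}e^{tA}B\|$ is finite. It is nonincreasing in $t$, as one sees by applying $e^{sA}$ to the integral representation. Thus (S) holds with the nonintegrable rate $c(t)=1/t+\|Q_t^{-1/2}e^{tA}B\|$.
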